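\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[scale=0.8]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathscr A}\newcommand{\sG}{\mathscr G}
\newcommand{\one}{\mathbf 1}\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ecoh}{E_{\rm coh}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
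\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Cov}{Cov}

\title[Localisation up to the coherent band edge]
{Anderson localisation in resonator crystals up to the coherent band edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ammari, Fu, Jing, Qiu and Uhlmann proved localisation near the upper
spectral edge of the random capacitance operator of a crystal of
reflection-symmetric resonators in dimensions $d=2,3$. We remove the symmetry
assumption, at every disorder strength $W$. When the band maximum is unique
and nondegenerate, as in their setting, we compute the coherent band edge at
weak disorder. We prove spectral and dynamical localisation up to distance
$CW^4$ from this edge for $d=3$, and $CW^2$ for $d=2$, and show that the
Lifshitz tail ends on exactly this scale. For $d=3$ this is the predicted
scale of the mobility edge, and the coherent edge contains a term of order
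$W^4\log(1/W)$. For the Anderson model with uniform potential, the same proof
improves the exponent $4-\epsilon$ in Elgart's theorem to $4$. For finite
clusters we prove a polynomial dynamical localisation bound from which no
mode is excluded.
\end{abstract}
\maketitle

\section{Introduction}
Subwavelength waves in a crystal of high-contrast resonators are governed by
the capacitance operator $\cC$, a lattice operator that couples every pair of
resonators. If the material of each resonator is chosen at random, the modes
at the top of the band become localised. We show that this happens for every
shape of resonator, and we determine how far the localised tail extends at
weak disorder.

For the Anderson model, localisation in a Lifshitz tail is proved by
multiscale analysis \cite{FS,DK} or by fractional moments \cite{AM,ASFH}. At
small coupling $\lambda$, Klopp \cite{Klopp} reached a distance
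$\lambda^{1+\gamma}$ from the edge of the averaged operator. For $d=3$, Elgart
\cite{Elgart}, completing a programme of Spencer, reached a distance
$\lambda^{4-\epsilon}$ from the edge shifted by the second-order self-energy,
and raised the question of the remaining range; see also \cite{CE}. This is
the best result of its kind that we know. Two preprints of OpenAI, on
nearest-neighbour models, report pure point spectrum at all energies for $d=2$
\cite{OAI2} and an interval of absolutely continuous spectrum for $d\ge3$
\cite{OAI3}. They do not locate a mobility edge; see the discussion in
\cite{YY}.

The resonator model was studied by Ammari, Fu, Jing, Qiu and Uhlmann
\cite{AFJQU}. It is the operator
\[
 H=M^{-1/2}\cC M^{-1/2},\qquad M=\diag(1+W\xi_n),
\]
on $\ell^2(\Z^d)$, $d\in\{2,3\}$, where the $\xi_n$ are independent and uniform
on $[0,1]$. Its spectrum is $[0,c_M]$, where $c_M$ is the maximum of the symbol
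$\widehat\cC$. For resonators invariant under all coordinate reflections,
they prove localisation near $c_M$ for every $W>0$, and on
$(c_M/(1+aW),c_M)$ for fixed $a<1/2$ and small $W$
\cite[Theorems 6.1 and 7.1]{AFJQU}. For $d=3$ their Appendix~A predicts a
mobility edge at distance of order $W^4$ from a \emph{coherent edge}, which is
located heuristically up to $O(W^2)$. Their window stops at a distance of
order $W$ from it. In a finite cluster with cell size $\varepsilon$ they prove
concentration of all modes in the window except
$O(\varepsilon^{1-d}\log(1/\varepsilon))$, which are left unclassified
\cite[Theorem 15.3]{AFJQU}.

Theorem~\ref{thm:shape} below removes the symmetry assumption. Our main
result is Theorem~\ref{thm:main}. It assumes that $\widehat\cC$ has a single
maximum, with negative definite Hessian $-2\mathsf A$; reflection symmetry
implies this. Put $\mu_W=1+W/2$, $\lambda=W/\mu_W$, $\sigma^2=1/12$, and define
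\begin{equation}\label{eq:Ecoh}
 \mu_W\Ecoh=
 \begin{cases}
 c_M+\dfrac{\sigma^2c_M^2}{2\pi\sqrt{\det\mathsf A}}\,
       \lambda^2\log\dfrac1\lambda,&d=2,\\[3mm]
 c_M+\sigma^2c_M^2\Sigma\,\lambda^2
   +\dfrac{\sigma^4c_M^4}{8\pi^2\det\mathsf A}\,
       \lambda^4\log\dfrac1\lambda,&d=3,
 \end{cases}
\end{equation}
where $\Sigma=(2\pi)^{-3}\int(c_M-\widehat\cC)^{-1}\dd\alpha$. For small $W$ we
prove localisation on
\[
 (\Ecoh+CW^q,\;c_M),\qquad q=\frac4{4-d}.
\]
Above $\Ecoh+CW^q$ the density of states obeys a Lifshitz bound. Below
$\Ecoh-CW^q$ it has the size of that of a parabolic band with edge $\Ecoh$.
Thus the window contains the whole tail, up to the constant $C$. For $d=3$
this proves the localisation half of the prediction. We do not prove
delocalisation below $\Ecoh$.

For finite clusters, Theorem~\ref{thm:cluster} shows that the modes which do
not concentrate in a ball of logarithmic radius concentrate in a boundary
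layer. It also gives a dynamical localisation bound, uniform in
$\varepsilon$, that includes these modes.

The proof of the main result uses no high-order diagrammatic expansion. On a
torus of side up to $cW^{-q/2}$ we conjugate by the \emph{exact} ground state.
As long as this state is nearly constant, its derivative with respect to the
potential solves a uniformly elliptic equation. Stationarity, a Poincar\'e
inequality and continuity in the coupling then show that it does stay nearly
constant. On the critical scale the probability of failure is only a small
constant. We therefore also need a Wegner estimate and a multiscale step that
lose no power of $W$.

Several ideas come from elsewhere. Edge shifts of the form \eqref{eq:Ecoh} are
known as renormalisation constants of the white-noise Anderson Hamiltonian,
whose spectrum has tails with the same exponent as ours \cite{AC,Labbe,MZ}.
Conjugation by an approximate ground state appears in \cite{HL}. Variance
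inequalities replace expansions in \cite{GO,LOTT} and, for the Anderson model
inside the band, in \cite{BDH}.

Part~I sets up the model and gives the results for the infinite crystal.
Part~II contains the finite-volume estimates behind the main theorem.
Part~III treats finite clusters.

\part*{Part I. The infinite crystal}

\section{The random capacitance operator}
We write $|x|$ for the maximum norm on $\Z^d$ and
$B_L(x)=\{y:|y-x|\le L\}$. A set used as a subscript denotes compression to
that set. The constants $c,C>0$ may change from line to line.

\subsection{Setting}
Let $D\Subset(-\frac12,\frac12)^d$ be simply connected, with $C^2$ boundary
and connected complement in the cell. The form $\ip v{\cC v}$ is the minimum
of $|D|^{-1}\int|\nabla U|^2$ over functions equal to $v_n$ on $D+n$ for all
$n\in\Z^d$. By \cite[Section 3]{AFJQU}, $\cC$ is convolution with a real, even,
exponentially decaying kernel. Its symbol is analytic and nonnegative, and
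vanishes only at $0$.

For finite $\Lambda$, the truncated matrix is $\cC_\Lambda$. The finite
capacitance matrix $\cC^f_\Lambda$ is defined by imposing the constraints only
for $n\in\Lambda$; here $\nabla U\in L^2$, and $U\in L^6$ if $d=3$. With
$d_\Lambda(x)=\dist(x,\Z^d\setminus\Lambda)$, \cite[Proposition 13.1]{AFJQU}
states that
\begin{equation}\label{eq:boundary}
 0\le\cC_\Lambda-\cC_\Lambda^f\le C\diag(e^{-c\,d_\Lambda}).
\end{equation}
Put $H^f_\Lambda=M_\Lambda^{-1/2}\cC_\Lambda^fM_\Lambda^{-1/2}$ and
\[
 Q_\Lambda(x,y;I)=\sup_{|F|\le1}|\ip{\delta_x}{(F\one_I)(H_\Lambda)\delta_y}|,
\]
and define $Q^f_\Lambda$ from $H_\Lambda^f$ in the same way.

\begin{definition}
A bounded open interval $I$ with $\inf I>0$ is \emph{localised} if there are
$C,\nu>0$ such that $\EE Q_\Lambda(x,y;I)\le Ce^{-\nu|x-y|}$ for all finite
$\Lambda$ and for $\Lambda=\Z^d$, and if almost surely the spectrum of $H$ in
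$I$ is pure point and simple, with exponentially decaying eigenfunctions.
\end{definition}

Put $\zeta_n=\xi_n-\frac12$, $Z=\diag(\zeta_n)$ and $K=c_M-\cC\ge0$. At a fixed
energy $E$ we study
\begin{equation}\label{eq:pencil}
 \sA=EM-\cC=K+gZ-\mathfrak e,\qquad g=EW,\quad\mathfrak e=c_M-\mu_WE.
\end{equation}

\subsection{Results used}
We rely on three groups of known facts. Let $0<s<1$.

(I1) Let $T$ be a deterministic real symmetric matrix on a finite set
$\Lambda$. The average of $|(T+gZ)^{-1}(x,y)|^s$ over $\zeta_x,\zeta_y$ alone is
at most $C_sg^{-s}$ \cite{AM,ASFH}. Wegner's estimate gives
$\PP\{\|(T+gZ)^{-1}\|\ge1/\delta\}\le2\delta|\Lambda|/g$.

(I2) Let $\cC_*\ge0$ be a deterministic real finite matrix. The positive
eigenvalues of $M^{-1/2}\cC_*M^{-1/2}$ are almost surely simple, and its
correlator satisfies
\[
 \EE Q(x,y;I)\le C_{I,W}\sup_{E\in I}\EE|(EM-\cC_*)^{-1}(x,y)|^s .
\]
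If the right side decays exponentially for $\cC_*=\cC_\Lambda$, uniformly in
finite $\Lambda$, then $I$ is localised. This is proved in
\cite[Sections 6.2--6.5 and Proposition 11.1]{AFJQU}. The proof of the
inequality uses no property of $\cC_*$ except nonnegativity. The $\ell^2$
solution of $\sA u=\delta_y$ needed there for simplicity in infinite volume is
obtained, by Fatou's lemma, as a weak limit of finite-volume solutions.

(I3) Let $\Psi,\Psi'$ be Lipschitz functions of finitely many $\zeta_z$, and
write $\mathrm D\Psi=(\partial_z\Psi)_z$. Since $\zeta$ is a $1$-Lipschitz image
of a standard Gaussian vector, the Gaussian inequalities of \cite{Pisier} give
\[
 \PP\{|\Psi-\EE\Psi|\ge t\}\le2e^{-ct^2/\operatorname{Lip}(\Psi)^2},\qquad
 \EE|\Psi-\EE\Psi|^p\le C_p\EE\|\mathrm D\Psi\|_2^p .
\]
The martingale decomposition gives
$|\Cov(\Psi,\Psi')|\le\sum_z\|\partial_z\Psi\|_{L^2(\PP)}
\|\partial_z\Psi'\|_{L^2(\PP)}$.

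\subsection{A finite-volume criterion}
The next lemma is a variant of the criteria of \cite{ASFH}. It needs no
decoupling inequality and therefore allows $s$ close to one, as required in
Part~III.

\begin{lemma}\label{lem:criterion}
Let $T$ be a real symmetric matrix on a finite set $\Lambda_0\subset\Z^d$, and
put $\sG_\Lambda=((T+gZ)_\Lambda)^{-1}$. Let $w\ge1$ be a submultiplicative
weight on $\Z^d$ and $h\ge0$ a deterministic kernel. Suppose that for all
$x\in\Lambda\subset\Lambda_0$ there is an event of probability at least $1-p$,
determined by the variables in $B=\Lambda\cap B_L(x)$, on which
\begin{equation}\label{eq:sub}
 |\sG_\Lambda(x,y)|\le\sum_uh(x,u)|\sG_\Lambda(u,y)|\qquad(y\notin B).
\end{equation}
Suppose also that, for all $x$,
\begin{equation}\label{eq:small}
 \sum_uw(x-u)\Big(h(x,u)^s+C_sg^{-s}p^{(1-s)/2}
       \sum_{v\in B_L(x),\,v\ne u}|T_{vu}|^s\Big)\le\frac12 .
\end{equation}
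Then $\sum_yw(x-y)\EE|\sG_\Lambda(x,y)|^s\le2C_sg^{-s}\sum_{|r|\le L}w(r)$.
\end{lemma}
\begin{proof}
Let $S$ be the maximum of the left side over $x$ and $\Lambda$. It is finite by
(I1), which also bounds the terms with $y\in B$. For $y\notin B$, use
\eqref{eq:sub} on the event, and off the event use
\[
 \sG_\Lambda(x,y)=-\sum_{v\in B,\ u\in\Lambda\setminus B}
       \sG_\Lambda(x,v)T_{vu}\sG_{\Lambda\setminus B}(u,y).
\]
The last factor does not depend on the variables in $B$. By H\"older's
inequality and (I1) with exponent $2s/(1+s)$, the integral of
$|\sG_\Lambda(x,v)|^s$ in these variables over the complement of the event is at
most $C_sg^{-s}p^{(1-s)/2}$. Hence
$S\le C_sg^{-s}\sum_{|r|\le L}w(r)+S/2$.
\end{proof}

Put $\|\psi\|_{x,L}=\|e^{-|\cdot-x|/L}\psi\|_2$. Given a finite $\Lambda$, call
$B_L(x)$ \emph{$\kappa$-good} if
\[
 \|\one_{B_{L/4}(x)}\psi\|_2\le\kappa\|\psi\|_{x,L}
\]
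for every real $\psi$ supported in $\Lambda$ with $\sA\psi=0$ on
$\Lambda\cap B_L(x)$. This event depends only on the variables in
$\Lambda\cap B_L(x)$. It implies \eqref{eq:sub} with
$h(x,u)=\kappa e^{-|x-u|/L}$. Taking $s=1/2$ and $w(r)=e^{|r|/(4L)}$ gives the
following.

\begin{corollary}\label{cor:criterion}
There are $L_*,c_*>0$, depending only on $K$, with the following property.
Let $L\ge L_*$, and suppose that $B_L(x)$ is $\kappa$-good with probability at
least $1-p$ for all $\Lambda$ and $x$. If
$L^d(\kappa^{1/2}+g^{-1/2}p^{1/4})\le c_*$, then for all finite $\Lambda$
\begin{equation}\label{eq:FM}
 \EE|\sA_\Lambda^{-1}(x,y)|^{1/2}\le Cg^{-1/2}L^de^{-|x-y|/(4L)}.
\end{equation}
\end{corollary}

\section{Localisation near the upper band edge without symmetry}
Without symmetry we have no information on the set where $\widehat\cC$ is
maximal. As in Klopp's work on additive disorder \cite{Klopp}, analyticity is
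enough.

\begin{theorem}[Arbitrary resonators]\label{thm:shape}
For every $D$ and every $W>0$, some interval $(c_M-\delta,c_M)$ with $\delta>0$
is localised. Moreover, there is $\gamma=\gamma(D)>0$ such that
$(c_M/\mu_W+W^{1+\gamma},c_M)$ is localised for all small $W$.
\end{theorem}

\begin{lemma}\label{lem:hoeffding}
There are $a,c>0$ such that, for all $g,\Delta>0$ and finite $B$,
\[
 \PP\{\min\operatorname{spec}(K+gZ)_B<-\Delta\}
 \le2|B|\exp(-c\Delta^{2+a}g^{-2-2a}).
\]
\end{lemma}
\begin{proof}
Let $P=\one_{[0,t]}(K)$. The symbol of $K$ is analytic and not identically
zero, so its sublevel sets have measure $\varrho=\|P\delta_x\|_2^2\le Ct^a$ for
some $a>0$. The operators $P_x=\ip{P\delta_x}{\cdot\,}P\delta_x$, $x\in B$, act on
a space of dimension at most $|B|$, and $\sum_xP_x^2\le\varrho$. The matrix
Hoeffding inequality \cite[Theorem 1.3]{Tropp} therefore gives
$\PP\{\|\sum_{x\in B}\zeta_xP_x\|\ge u\}\le2|B|e^{-u^2/(2\varrho)}$. Off this
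event, a unit vector $\psi$ supported in $B$, with $b=\|(1-P)\psi\|_2$,
satisfies
\[
 \ip\psi{(K+gZ)\psi}\ge tb^2-gb-gu\ge-g^2/(4t)-gu .
\]
Choose $t=g^2/(2\Delta)$ and $u=\Delta/(2g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $m\ge40$. We first show that, on either interval $I$ and with a small
$\delta$,
\begin{equation}\label{eq:gap}
 g\ge\delta,\qquad\PP\{\min\operatorname{spec}\sA_B<\delta\}\le\delta^m|B|
 \qquad(E\in I,\ B\text{ finite}).
\end{equation}
For fixed $W$, small $\delta$ and $E>c_M-\delta$, we have
$\sA\ge K+8\delta\diag(\xi_n)-\delta=K+8\delta Z+3\delta$.
Lemma~\ref{lem:hoeffding} bounds the probability by $2|B|e^{-c\delta^{-a}}$. On
the second interval $\mathfrak e\le-W^{1+\gamma}$. Take $\gamma<a/(2+a)$ and
$\delta=\Delta=W^{1+\gamma}/2$. The lemma again gives a bound smaller than any
power of $\delta$.

Now let $L=\delta^{-2}$ and $B=\Lambda\cap B_L(x)$. If $\sA_B\ge\delta$, the
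Combes--Thomas estimate gives
$|\sA_B^{-1}(u,v)|\le2\delta^{-1}e^{-c\delta|u-v|}$. A solution of $\sA\psi=0$ on
$B$ satisfies $\psi=-\sA_B^{-1}\one_BK\one_{B^c}\psi$ there. Hence the cube is
$\kappa$-good with $\kappa=\delta^{-C}e^{-c/\delta}$, except with probability
$p\le C\delta^{m-6}$. Corollary~\ref{cor:criterion} applies for small $\delta$,
and (I2) completes the proof.
\end{proof}

\section{The edge window at weak disorder}
In this section we assume that
\begin{equation}\tag{S}\label{eq:S}
 \widehat\cC\text{ is maximal at a single point }\alpha_0,\qquad
 \mathsf A=-\tfrac12\nabla^2\widehat\cC(\alpha_0)>0 .
\end{equation}
This holds under reflection symmetry
\cite[Theorem 3.4 and Proposition 3.6]{AFJQU}. Let
$\mathcal N(E)=\EE\ip{\delta_0}{\one_{(E,\infty)}(H)\delta_0}$ be the density of
modes above $E$. Recall that $q=2$ for $d=2$ and $q=4$ for $d=3$.

\begin{theorem}[Localisation up to the coherent edge]\label{thm:main}
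Assume \eqref{eq:S} and define $\Ecoh$ by \eqref{eq:Ecoh}. There are
$W_0,C_0,C,c>0$, depending only on $D$, such that for $0<W\le W_0$:
\begin{enumerate}
\item[(a)] the interval $(\Ecoh+C_0W^q,c_M)$ is localised;
\item[(b)] for $C_0W^q\le\Delta\le W$,
\[
 \mathcal N(\Ecoh+\Delta)\le C\Delta^{d/2}e^{-c\Delta^{2-d/2}/W^2},\qquad
 c\Delta^{d/2}\le\mathcal N(\Ecoh-\Delta)\le C\Delta^{d/2}.
\]
\end{enumerate}
\end{theorem}

In particular any absolutely continuous spectrum lies below $\Ecoh+C_0W^q$,
which sharpens \cite[Corollary 7.4]{AFJQU}. We deduce the theorem from a
result on additive disorder.

\begin{theorem}\label{thm:additive}
Let $K$ be convolution on $\Z^d$, $d\in\{2,3\}$, with a real, even,
exponentially decaying kernel $K_r$. Suppose that its symbol $k$ is positive
away from $0$ and that $k(\alpha)=\alpha\cdot\mathsf A\alpha+O(|\alpha|^4)$ with
$\mathsf A>0$. Put
\[
 e_*(g)=\begin{cases}
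 -\dfrac{\sigma^2}{2\pi\sqrt{\det\mathsf A}}\,g^2\log\dfrac1g,&d=2,\\[3mm]
 -\sigma^2\Sigma g^2-\dfrac{\sigma^4}{8\pi^2\det\mathsf A}\,
       g^4\log\dfrac1g,&d=3,
 \end{cases}
\]
where $\Sigma=(2\pi)^{-3}\int k^{-1}\dd\alpha$. There is $C_*$ such that, for
small $g$ and $C_*g^q\le\Delta\le\sqrt g$:
\begin{enumerate}
\item[(a)] the operator $\sA=K+gZ-e_*+\Delta$ satisfies \eqref{eq:FM}, with $L$
bounded uniformly in $\Delta$ and locally uniformly in $g>0$;
\item[(b)] the integrated density of states $N_g$ of $K+gZ$ satisfies
\[
 N_g(e_*-\Delta)\le C\Delta^{d/2}e^{-c\Delta^{2-d/2}/g^2},\qquad
 c\Delta^{d/2}\le N_g(e_*+\Delta)\le C\Delta^{d/2}.
\]
\end{enumerate}
\end{theorem}

In the normalisation of \cite{Elgart}, $\mathsf A=\frac12\mathrm{Id}$ and the
coupling is $\lambda=\sigma g$. Elgart proves localisation below
$-\Sigma\lambda^2-\lambda^{4-\epsilon}$, for a class of even densities. For the
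uniform density, Theorem~\ref{thm:additive} gives localisation below
$-\Sigma\lambda^2-\pi^{-2}\lambda^4\log(1/\lambda)-C\lambda^4$. It also shows
that the tail ends before $-\Sigma\lambda^2$ is reached.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\widehat\cC$ is even, $\alpha_0\in\{0,\pi\}^d$. After conjugation by the
signs $e^{i\alpha_0\cdot n}$, the operator $K$ in \eqref{eq:pencil} satisfies the
hypotheses of Theorem~\ref{thm:additive}. We have $\sA=K+gZ-e_*+\Phi(E)$ with
$\Phi(E)=e_*(EW)-c_M+\mu_WE$. On $[c_M/2,2c_M]$, $\Phi'=1+O(W)$. At $E=\Ecoh$ we
have $g=\lambda\mu_W\Ecoh$, and substituting \eqref{eq:Ecoh} gives
$\Phi(\Ecoh)=O(W^q)$. Part (a) now follows from
Theorem~\ref{thm:additive}(a) and (I2).

By Sylvester's law of inertia, $H_\Lambda$ has as many eigenvalues above $E$ as
$\sA_\Lambda$ has below $0$. The normalised counting functions converge along
cubes \cite[Theorem 14.3]{AFJQU}. Thus
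$\mathcal N(E)=N_{EW}(e_*(EW)-\Phi(E))$, which gives (b).
\end{proof}

\part*{Part II. Periodised and truncated matrices}
This part proves Theorem~\ref{thm:additive}. Constants depend only on $K$.

\section{The ground state on a torus}
Let $\T=(\Z/\ell\Z)^d$, where $\ell\ge8$ is a power of two, and let $K$ act on
periodic functions. We show that the ground state of $K+gZ$ on $\T$ is nearly
constant when the effective coupling
\[
 \theta=g\,\ell^{2-d/2}
\]
is small.

\subsection{Deterministic estimates}
Write $\overline u$ for the mean of $u$ over $\T$, and
$\|u\|_{\underline p}=\ell^{-d/p}\|u\|_p$. Inner products are not normalised.
Put $\nabla_ru=u(\cdot+r)-u$, and let $\nabla$ be the vector of unit
differences. With $|x|$ the distance to $0$ in $\T$, set
\[
 \br x=1+|x|,\qquad\omega(x)=(\br x/\ell)^{2/5},\qquad
 [u]_a=\max_{x\ne y}\frac{|u(x)-u(y)|}{(|x-y|/\ell)^a}.
\]
Let $G$ be the mean-zero solution of $KG=\delta_0-\ell^{-d}$, and let $K^{-1}$
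be convolution with $G$.

We recall the standard bounds on $G$. Split $1/k$ smoothly into pieces
supported where $|\alpha|\asymp1/R$, with $R$ dyadic. Only $R\le C\ell$
contribute on $\T$. The $j$th differences of the kernel of a piece are
$O(R^{2-d-j}(1+|x|/R)^{-10})$. Poisson summation gives
\begin{equation}\label{eq:G}
 |\nabla^jG(x)|\le C\br x^{2-d-j}\qquad(j=1,2,3;\ \text{also }j=0\text{ if }d=3).
\end{equation}
For $d=3$, comparison with $1/(\alpha\cdot\mathsf A\alpha)$ gives
$G(x)=(4\pi)^{-1}(\det\mathsf A\;x\cdot\mathsf A^{-1}x)^{-1/2}
+O(|x|^{-2}+\ell^{-1})$ for $x\ne0$. This, and the Riemann sum for $G(0)$,
yield
\begin{equation}\label{eq:G0}
\begin{aligned}
 G(0)&=\frac{\log\ell}{2\pi\sqrt{\det\mathsf A}}+O(1)&&(d=2),\\
 G(0)&=\Sigma+O(\ell^{-1}),\qquad
 \sum_xG(x)^3=\frac{\log\ell}{16\pi^2\det\mathsf A}+O(1)&&(d=3).
\end{aligned}
\end{equation}
The operator $\mathsf T=\nabla K^{-1}\nabla^*$ is bounded on $\ell^2$, and by
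\eqref{eq:G} it has a Calder\'on--Zygmund kernel. It is therefore bounded,
uniformly in $\ell$, on $\ell^p$ for $1<p<\infty$ and on $\ell^2$ with weight
$\br x^a$ for $|a|<d$ \cite[Chapters I and V]{Stein}.

For coefficients $b=(b_r(x))$ define $\cP[b]$ by
\[
 \ip v{\cP[b]u}=-\frac12\sum_{x\in\T}\sum_{r\in\Z^d}
      K_rb_r(x)\nabla_rv(x)\nabla_ru(x).
\]
Then $K=\cP[1]$, since $\sum_rK_r=0$. Each $\nabla_r$ is a signed sum of at
most $d|r|$ translates of unit differences, so
$\cP[b]=\nabla^*\mathsf B\nabla$ with $\mathsf B$ symmetric. If
$|b_r(x)|\le b_*(1+|r|)^2\omega(x)^j$ with $0\le j\le3$, the exponential decay
of $K_r$ gives
\begin{equation}\label{eq:B}
 \|\omega^t\mathsf BF\|_p\le Cb_*\|\omega^{t+j}F\|_p\qquad(|t|\le2).
\end{equation}
If $(K+V)\phi=e\phi$ with $\phi>0$, the ground-state transformation reads
\begin{equation}\label{eq:GST}
 \cL:=\phi(K+V-e)\phi=K+\cP[b],\qquad b_r(x)=\phi(x)\phi(x+r)-1 .
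\end{equation}
It requires no sign condition on $K_r$.

\begin{lemma}\label{lem:elliptic}
There is $\eta_0>0$ such that the following holds if
$\|\phi-1\|_\infty\le\eta_0$. We have $c\nabla^*\nabla\le\cL\le C\nabla^*\nabla$,
so $e$ is the lowest eigenvalue and is simple. If $\cL u=F$, then
\[
 [u]_{1/2}+\ell\|\nabla u\|_{\underline6}\le C\ell^2\|F\|_{\underline2},\qquad
 \osc u\le C\ell^2\|F\|_{\underline{12/7}}.
\]
If $\Pi$ is the projection onto $\phi$, the reduced resolvent
$R=(K+V-e)^{-1}(1-\Pi)$ satisfies $\|R\|\le C\ell^2$ and
$\|RF\|_\infty\le C\ell^2\|F\|_{\underline{12/7}}$.
\end{lemma}
\begin{proof}
The form bounds follow from $k\asymp|\alpha|^2$ and \eqref{eq:B} with $j=0$.
Next, $\nabla u=\nabla K^{-1}F-\mathsf T\mathsf B\nabla u$, and
$\mathsf T\mathsf B$ has norm at most $1/2$ on $\ell^4$ and $\ell^6$ when
$\eta_0$ is small. Since $d\le3$, the Sobolev--Poincar\'e inequality gives
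\[
 \|\nabla K^{-1}F\|_{\underline{p_1}}
 \le C\ell\|\nabla^2K^{-1}F\|_{\underline p}\le C\ell\|F\|_{\underline p}
 \qquad\text{for }(p,p_1)=(2,6),\ (12/7,4).
\]
Morrey's inequality proves the bounds on $u$. Finally $RF=\phi u$, where
$\cL u=\phi(1-\Pi)F$ and $\sum\phi^2u=0$, so that $\|u\|_\infty\le\osc u$.
\end{proof}

\subsection{Dependence on the potential}
For a positive eigenfunction $\phi$ of $K+V$, write $\log\phi=X+U$ with
$X=-K^{-1}V$. Define
\[
 \mathcal F^{60}=\sum_{j=1}^d\ \sum_{h=1,2,4,\dots,\ell/2}
 \Big((\ell/h)^{27}\|\nabla_{h\mathbf e_j}X\|_{\underline{60}}^{60}
     +(\ell/h)^{51}\|\nabla_{h\mathbf e_j}U\|_{\underline{60}}^{60}\Big),
\]
where $\mathbf e_j$ are the coordinate vectors. This quantity does not depend
on the normalisation of $\phi$. It is a Besov seminorm with regularity $9/20$
for $X$ and $17/20$ for $U$. As $d/60\le1/20$, telescoping the averages over
dyadic cubes gives the usual embedding
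\begin{equation}\label{eq:besov}
 [X]_{2/5}+[U]_{4/5}\le C\mathcal F.
\end{equation}
Fix $\eta\in(0,1)$ so small that $\mathcal F\le\eta$ implies
$\max\phi/\min\phi\le1+\eta_0$. Let $\cU$ be the set of real potentials for
which there is a positive eigenfunction with $\mathcal F<\eta$. By
Lemma~\ref{lem:elliptic} this eigenfunction is the simple ground state. Hence
$\cU$ is open, and $\phi$ depends smoothly on $V\in\cU$. Put $f=\mathcal F$ on
$\cU$ and $f=\eta$ elsewhere.

\begin{lemma}\label{lem:lip}
On $\cU$, the derivatives in a direction $\dot V$ satisfy
\[
 [\dot X]_{1/2}+[\dot U]_{9/10}\le C\ell^2\|\dot V\|_{\underline2}.
\]
The function $\zeta\mapsto f(g\zeta)$ is globally Lipschitz with constant
$C\theta$.
\end{lemma}
\begin{proof}
Let $Y=\log\phi$. Differentiating the eigenvalue equation gives
\[
 \cL\dot Y=-\phi^2(\dot V-\dot e),\qquad
 \dot e=\textstyle\sum\phi^2\dot V/\sum\phi^2 .
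\]
Lemma~\ref{lem:elliptic} bounds $\|\nabla\dot Y\|_{\underline6}$ and, applied
with $\phi=1$, also $[\dot X]_{1/2}$.

By translation it suffices to estimate $\dot U(x)-\dot U(0)$. Normalise
$\phi(0)=1$, so that $|\phi-1|\le C\omega$ by \eqref{eq:besov}. We have
\[
 K\dot U=-\cP[b]\dot Y-(\phi^2-1)(\dot V-\dot e)+\text{constant}.
\]
Test this against the mean-zero function $v=G(\cdot-x)-G$. By \eqref{eq:B},
\[
 |\dot U(x)-\dot U(0)|\le C\ell^d
 \big(\ell\|\omega\nabla v\|_{\underline{6/5}}+\|\omega v\|_{\underline2}\big)
 \|\dot V\|_{\underline2}.
\]
For $|z|>2|x|$ and $j=0,1$, \eqref{eq:G} gives
$|\nabla^jv(z)|\le C|x|\,|z|^{1-d-j}$. On $|z|\le2|x|$ it bounds the
unnormalised norms $\|v\|_2$ and $\|\nabla v\|_{6/5}$ by $C|x|^{2-d/2}$ and
$C|x|^{1-d/6}$. Summing, the bracket is at most $C\ell^{-1}(|x|/\ell)^{9/10}$
for $d=3$ and $C|x|/\ell$ for $d=2$. This proves the first claim.

Since $1/2>9/20$ and $9/10>17/20$, the sums over $h$ converge. So $f(g\zeta)$ is
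locally $C\theta$-Lipschitz where $g\zeta\in\cU$. If $V_n\to V$ and
$f(V_n)\le\eta'<\eta$, a subsequence of the ground states converges, and
$V\in\cU$. Thus $f$ is continuous everywhere, and constant off $\cU$. The
global bound follows by integrating along segments.
\end{proof}

\subsection{Continuity in the coupling}
From now on $V=g\zeta$. Let $\Theta\in[0,1]$ be a fixed Lipschitz function of
$f$, equal to $1$ for $f\le\eta/2$ and to $0$ for $f\ge3\eta/4$. Products with
$\Theta$ are set to zero off $\cU$. Note that $\Theta$ is invariant under
translations of $\zeta$.

\begin{proposition}\label{prop:flat}
There is $\theta_0>0$ such that $\PP\{f\ge\eta/2\}\le2e^{-c/\theta^2}$ whenever
$\theta\le\theta_0$.
\end{proposition}
\begin{proof}
Let $\Psi$ be $\nabla_{h\mathbf e_j}X(x)$ or $\nabla_{h\mathbf e_j}U(x)$, and put
$a=1/2$ or $a=9/10$ accordingly. By stationarity $\EE[\Theta\Psi]$ does not
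depend on $x$. Its sum over $x$ vanishes, so $\EE[\Theta\Psi]=0$.
Lemma~\ref{lem:lip} gives
$\|\mathrm D(\Theta\Psi)\|_2\le C\theta\one_\cU((h/\ell)^a+|\Psi|)$. By (I3),
\[
 \EE|\Theta\Psi|^{60}
 \le C\theta^{60}\big((h/\ell)^{60a}+\EE[\one_\cU|\Psi|^{60}]\big).
\]
Sum with the weights that define $\mathcal F$. Since $\mathcal F<\eta$ on $\cU$,
we obtain $\EE(\Theta f)^{60}\le C\theta^{60}$. Together with the concentration
inequality in (I3), this gives
\[
 \PP\{\eta/4\le f\le\eta/2\}\le C\theta^{60},\qquad
 \PP\{|f-\EE f|\ge\eta/8\}\le2e^{-c/\theta^2}.
\]
For small $\theta_0$ these two bounds exclude the value $\EE f=3\eta/8$, and they
do so for every coupling in $(0,g]$. But $\EE f$ is continuous in the coupling
and vanishes at coupling zero. Hence $\EE f<3\eta/8$, and the second bound
proves the claim.
\end{proof}

\section{The ground-state energy}
We now locate the lowest eigenvalue $e$ on $\T$ to within $O(\ell^{-2})$. We
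assume $\theta\le\theta_0$ and decrease $\theta_0$ when needed; in particular
$\EE\Theta\ge1/2$. Normalise $\overline\phi=1$. By stationarity and
Lemma~\ref{lem:lip},
\begin{equation}\label{eq:stat}
 \EE[\Theta\phi(x)]=\EE\Theta,\qquad
 \|\partial_x\Theta\|_{L^2(\PP)}\le C\theta\ell^{-d/2}=Cg\ell^{2-d}
 \qquad(x\in\T).
\end{equation}

\begin{proposition}\label{prop:energy}
With probability at least $1-4e^{-c/\theta^2}$, we have $V\in\cU$ and
$|e-e_*(g)|\le C\ell^{-2}$.
\end{proposition}

\subsection{The diagonal of the reduced resolvent}
Put $\Gamma=R(0,0)\ge0$. Let $\Gamma_\ell=G(0)$ for $d=2$, and
$\Gamma_\ell=G(0)+\sigma^2g^2\sum_xG(x)^3$ for $d=3$.

\begin{lemma}\label{lem:Gamma}
On $\cU$ we have $\Gamma=G(0)+O(1)$. Moreover,
$\EE[\Theta\phi(0)\Gamma]=\Gamma_\ell\,\EE\Theta+O(\ell^{2-d})$.
\end{lemma}
\begin{proof}
\emph{Step 1: expansion about $K$.}
Let $\cL=K+\cP$ be the operator \eqref{eq:GST} for the eigenfunction
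$\phi/\phi(0)=1+w$. Then $|w|\le C\omega$, and
$\Gamma=\ip\rho{\cL^{-1}\rho}$ with $\rho=\delta_0-\phi^2/\sum\phi^2$. Both
$\rho$ and $KG$ have mean zero and bounded $\ell^1$ norm, and
$\|\rho-KG\|_\infty\le C\ell^{-d}$. By Lemma~\ref{lem:elliptic} we may replace
$\rho$ by $KG=\cL G-\cP G$ at a cost $O(\ell^{2-d})$. Hence
\begin{equation}\label{eq:expand}
 \Gamma=G(0)-\ip G{\cP G}+\ip{\cP G}{\cL^{-1}\cP G}+O(\ell^{2-d}).
\end{equation}
The two middle terms are $O(\|\omega^{1/2}\nabla G\|_2^2)=O(1)$. This proves the
first claim. With \eqref{eq:stat} it proves the second for $d=2$. From now on
$d=3$.

\emph{Step 2: cubic terms.}
Put $F=\nabla G$, so that $\|\omega^{3/2}F\|_2^2\le C/\ell$. By the resolvent
identity,
\[
 \ip{\cP G}{\cL^{-1}\cP G}=\ip{\mathsf BF}{\mathsf{TB}F}
   -\ip{\mathsf{TB}F}{\mathsf{BTB}F}+O(\|\mathsf{BTB}F\|_2^2).
\]
By \eqref{eq:B} and the weighted bound for $\mathsf T$, the last two terms are
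at most $C\|\omega^{1/2}\mathsf{TB}F\|_2^2\le C/\ell$. For the same reason,
changing the coefficients by $O(\omega^2)$ in the first term, or by
$O(\omega^3)$ in $\ip G{\cP G}$, costs $O(1/\ell)$.

For a function $u$, the coefficients $u(x)+u(x+r)$ and $u(x)u(x+r)$ give the
operators
\[
 \cP_1^uv=uKv+K(uv)-(Ku)v,\qquad\cP_2^uv=uK(uv)-u(Ku)v .
\]
We have $\cP=\cP_1^w+\cP_2^w$. With $y=X-X(0)$, \eqref{eq:besov} gives
$w=y+O(\omega^2)$. Thus \eqref{eq:expand} becomes
\[
 \Gamma=G(0)-\ip G{\cP_1^wG}+\cQ+O(1/\ell),\qquad
 \cQ=\ip{\cP_1^yG}{K^{-1}\cP_1^yG}-\ip G{\cP_2^yG}.
\]
By \eqref{eq:stat}, $\EE[\Theta\phi(0)w(x)]=0$ for every $x$. The term linear in
$w$ therefore contributes nothing to $\EE[\Theta\phi(0)\Gamma]$.

\emph{Step 3: the quadratic term.}
Let $\widetilde V=V-\overline V=-Ky$. Since $y(0)=0$, we have
$\cP_1^yG=K(yG)+\widetilde VG-\ell^{-3}y$. The terms $\ip{yG}{K(yG)}$ cancel in
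$\cQ$. As $y$ is bounded on $\cU$, what remains is
\[
 \cQ=\sum y\widetilde VG^2+\ip{\widetilde VG}{K^{-1}(\widetilde VG)}
   -2\ell^{-3}\ip{\widetilde VG}{K^{-1}y}+O(1/\ell).
\]
The first two terms equal $\sum J(z,z')\widetilde V(z)\widetilde V(z')$, where
\[
 J(z,z')=G(z)G(z')G(z-z')-G(z)^2\big(G(z-z')-G(z')\big).
\]
We have $J(z,z)=G(z)^3$, and \eqref{eq:G} gives
\[
 |J(z,z')|\le\frac C{\br z\br{z'}(\br z+\br{z'})}.
\]
For $|z|\le|z'|/2$ this uses the gradient bound on $G(z-z')-G(z')$. For
$|z|\asymp|z'|$ it uses the gradient bound on $G(z')-G(z)$. For
$|z'|\le|z|/2$ it is immediate.

The third term has kernel $2\ell^{-3}G(z)(G*G)(z-z')$, and $|G*G|\le C\ell$.
Including it, and replacing $\widetilde V$ by $V$, changes $J$ by
$O(\ell^{-2}(\br z^{-1}+\br{z'}^{-1}))$. So $\cQ=\cQ_0+O(1/\ell)$ on $\cU$, where
$\cQ_0$ is a quadratic form in $\zeta$ with deterministic coefficients. Summing
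the kernel bounds gives
\[
 \EE\cQ_0=\sigma^2g^2\sum G^3+O(g^2),\qquad
 \|\partial_z\cQ_0\|_{L^2(\PP)}\le Cg^2\br z^{-3/2}.
\]

\emph{Step 4: decorrelation.}
On $\cU$, Lemma~\ref{lem:elliptic} gives
$|\dot\phi(0)|\le C\ell^2\|\dot V\|_{\underline{12/7}}$. By duality,
$\|\mathrm D\phi(0)\|_{12/5}\le Cg\ell^{1/4}$. Also
$\|\br z^{-3/2}\|_{12/7}\le C\ell^{1/4}$ and $\sum\br z^{-3/2}\le C\ell^{3/2}$.
The covariance inequality in (I3), the inequalities of H\"older and Jensen,
and \eqref{eq:stat} now give
\[
 |\Cov(\Theta\phi(0),\cQ_0)|\le Cg^3\ell^{1/2}+C\theta g^2\le Cg^2 .
\]
Since $g^2\le1/\ell$, the lemma follows.
\end{proof}

\subsection{Averaging in one variable}
\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Averaging the eigenvalue equation over $\T$ gives $e=g\,\overline{\zeta\phi}$.
Hence $\EE[\Theta e]=g\EE[\Theta\zeta_0\phi(0)]$.

Fix all variables except $t=\zeta_0$, and let $\Theta^\circ$ be the value of
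$\Theta$ at $t=0$. If $\Theta^\circ\ne0$, then $V\in\cU$ for all $|t|\le1/2$, by
Lemma~\ref{lem:lip}. Write $h(t)=\phi(0)$. First-order perturbation theory
gives
\[
 h'=-gh\Gamma+gh^2\ell^{-d}(R1)(0),\qquad
 \Gamma'=-g\Gamma^2+3g\,\Pi(0,0)R^2(0,0).
\]
Put $\epsilon=\ell^{2-d}$. By Lemma~\ref{lem:elliptic} the two last terms are
$O(g\epsilon)$ and $O(g\Gamma\epsilon)$. By Lemma~\ref{lem:Gamma} and
\eqref{eq:G0}, $g(1+\Gamma)\le C$ and $g^2(1+\Gamma)^3\le C\epsilon$. Therefore
\[
 h'=-gh\Gamma+O(g\epsilon),\qquad(h\Gamma)'=-2gh\Gamma^2+O(\epsilon),\qquad
 (gh\Gamma^2)'=O(\epsilon).
\]
So $h'$ is affine in $t$ up to $O(g\epsilon)$. Integrating over
$[-\frac12,\frac12]$,
\[
 \int th\dd t=\int\tfrac12(\tfrac14-t^2)h'\dd t
 =\sigma^2\int h'\dd t+O(g\epsilon)=-\sigma^2g\int h\Gamma\dd t+O(g\epsilon).
\]
Multiply by $\Theta^\circ$ and take expectations. By \eqref{eq:stat},
$\EE|\Theta-\Theta^\circ|\le\EE|\partial_0\Theta|\le Cg\epsilon$, so
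$\Theta^\circ$ may be replaced by $\Theta$ on both sides. As
$g^2\epsilon=\theta^2\ell^{-2}$, Lemma~\ref{lem:Gamma} yields
\[
 \EE[\Theta e]=-\sigma^2g^2\Gamma_\ell\,\EE\Theta+O(\ell^{-2})
              =e_*(g)\,\EE\Theta+O(\ell^{-2}).
\]
The second equality uses \eqref{eq:G0}, $\log\ell=\frac q2\log(\theta/g)$, and
$g^q\log(1/\theta)=\ell^{-2}\theta^q\log(1/\theta)$.

For $V,V'\in\cU$, use the ground state of each as a trial function for the
other. This gives $|e(V)-e(V')|\le C\|V-V'\|_{\underline2}$. Thus $e|_\cU$
extends to a function $\tilde e$ of $\zeta$ with Lipschitz constant
$C\theta\ell^{-2}$. By (I3), $\EE|\tilde e-\EE\tilde e|\le C\ell^{-2}$, so the
last display gives $\EE\tilde e=e_*+O(\ell^{-2})$. Concentration of $\tilde e$
and Proposition~\ref{prop:flat} complete the proof.
\end{proof}

\section{Uniform estimates for truncated matrices}
We transfer the torus estimates to subsets of $\Z^d$ and then run a multiscale
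analysis in units of $\ell$.

\subsection{Eigenvalue counts}
\begin{lemma}\label{lem:count}
Let $\ell\ge8$ be a power of two with $\theta\le\theta_0$, and let $B$ be covered
by $\mathsf n$ cubes of side $\ell$. Outside an event of probability
$C\mathsf ne^{-c/\theta^2}$, we have $(K+gZ)_B\ge e_*-C_1\ell^{-2}$, and for each
$b\ge0$ this matrix has at most $C_b\mathsf n$ eigenvalues not exceeding
$e_*+b\ell^{-2}$.
\end{lemma}
\begin{proof}
Take $\chi_j(x)=\chi(8x/\ell-j)$, $j\in\Z^d$, with $\chi$ smooth, supported in
$(-1,1)^d$, and $\sum_j\chi_j^2=1$. The operator $K-\sum_j\chi_jK\chi_j$ has
kernel $\frac12K_{x-y}\sum_j(\chi_j(x)-\chi_j(y))^2$, so
\begin{equation}\label{eq:IMS}
 K+gZ\ge\sum_j\chi_j(K+gZ)\chi_j-C\ell^{-2}.
\end{equation}
Regard the cube of side $\ell$ centred at $j\ell/8$ as a torus. On the support of
$\chi_j$, the lattice and torus forms differ by $O(e^{-c\ell})$. Apply
Proposition~\ref{prop:energy} to the $O(\mathsf n)$ tori for which $\chi_j$
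meets $B$. This gives the lower bound. By Lemma~\ref{lem:elliptic} and the
min--max principle, each of these tori has at most $C_b$ eigenvalues below
$e_*+(b+C)\ell^{-2}$. Requiring $\chi_j\psi$ to be orthogonal to their
eigenvectors, for every $j$, gives the count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}(b)]
In each case we choose $\ell$ with $\ell^{-2}\asymp\Delta$. Then
$\theta^{-2}\asymp\Delta^{2-d/2}/g^2$, and $\theta$ is small if $C_*$ is large.

Let $\mathsf N(t)$ count the eigenvalues at most $t$ of the compression to the
support of $\chi_0$. By \eqref{eq:IMS},
$N_g(t)\le C\ell^{-d}\EE\mathsf N(t+C\ell^{-2})$. For dyadic $m$,
Lemma~\ref{lem:count} on the scale $\ell/m$ gives
\[
 \PP\{\mathsf N(e_*+b\ell^{-2})>C_bm^d\}\le Cm^de^{-cm/\theta^2};
\]
if $\ell/m<8$ the event is empty for large $C_b$. Hence
$\EE\mathsf N(e_*+b\ell^{-2})^2\le C_b'$, which proves the upper bound at
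$e_*+\Delta$. If $\ell^{-2}$ is a small multiple of $\Delta$, then
$\mathsf N(e_*-\Delta+C\ell^{-2})=0$ except with probability
$Ce^{-c/\theta^2}$. The Cauchy--Schwarz inequality gives the bound at
$e_*-\Delta$.

For the lower bound, take $j\in8\Z^d$. With probability at least $1/2$, the
torus at $j$ satisfies Proposition~\ref{prop:energy}. By \eqref{eq:GST},
$\chi_j\phi$ then has Rayleigh quotient at most $e_*+C\ell^{-2}$. The supports
of these functions are at least $\ell/2$ apart, so their interactions have
norm $O(e^{-c\ell})$. Thus $N_g(e_*+C\ell^{-2})\ge\ell^{-d}/2$.
\end{proof}

\subsection{A scale-invariant Wegner estimate}
For the rest of this section $\sA=K+gZ-e_*+\Delta$, and $\ell$ is the least
power of two with $(C_1+1)\ell^{-2}\le\Delta$. By taking $g$ small and $C_*$
large we make $\ell$ and $1/\theta$ as large as we wish.

The usual Wegner estimate loses a power of $g$. We avoid this by moving all
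the variables at once, in the spirit of the vector-field method of
\cite{Klopp95}.

\begin{lemma}\label{lem:wegner}
Let $n\ge1/\theta$ and $B\subset B_{n\ell}(x)$. With probability at least
$1-\frac12n^{-16}$,
\[
 \sA_B\ge-Cn^2\ell^{-2},\qquad\|\sA_B^{-1}\|\le n^{26}\ell^2 .
\]
\end{lemma}
\begin{proof}
Put $\delta=n^{-26}\ell^{-2}\le\Delta$. Apply Lemma~\ref{lem:count} on the scale
$\ell/m$, with $m\in[n,2n)$ dyadic. Except with probability $Cn^{2d}e^{-cn}$, the
first bound holds and $\sA_B$ has at most $Cn^{2d}$ eigenvalues below $\delta$.
Both statements are trivial if $\ell/m<8$.

Note that $\ell\le g^{-2}$. If $n\ge1/g$, then (I1) bounds the probability of an
eigenvalue in $(-\delta,\delta)$ by $2\delta|B|/g\le Cn^{-20}$, and we are done.

Let $n<1/g$, and put $\tau_x=\frac14-\zeta_x^2\ge0$, which has mean $1/6$. Tile
$\Z^d$ by cubes of side $\lfloor c_1g^{-1/2}\rfloor$. By Hoeffding's inequality,
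the average of $\tau$ exceeds $1/12$ on every tile that meets $B$, except with
probability $Cg^{-9}e^{-c/g}\le Ce^{-cn}$. Call this event $\mathcal E$. A unit
eigenvector $\psi$ of $\sA_B$ with eigenvalue below $\delta$ has
$\ip\psi{K\psi}\le g/2$. By Poincar\'e's inequality it is within $Cc_1$ in
$\ell^2$ of its tilewise average. For small $c_1$ it follows that
$\sum\tau_x\psi(x)^2\ge1/50$ on $\mathcal E$.

Let $t_j$ be the $j$th eigenvalue of $\sA_B$; it is almost surely simple. The
vector field $\mathcal X=\sum_{x\in B}\tau_x\partial_x$ satisfies
$\mathcal Xt_j=g\sum\tau_x\psi_j(x)^2\ge0$. Let $r$ be the function that rises
linearly from $0$ to $1$ on $[-\delta,\delta]$ and is constant on either side.
Since $\tau_x$ vanishes at $\zeta_x=\pm\frac12$, integration by parts gives
\[
 \frac g{100\delta}\,\PP(\mathcal E\cap\{|t_j|<\delta\})
 \le\EE[\mathcal Xr(t_j)]=2\EE\Big[r(t_j)\sum_{x\in B}\zeta_x\Big]\le|B|^{1/2}.
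\]
This probability is therefore at most $Cn^{-26+d/2}/\theta\le Cn^{-23}$. Summing
over $j\le Cn^6$ proves the lemma.
\end{proof}

\subsection{The multiscale step}
We follow the induction of \cite{FS,DK}, with quadratic-form bounds in place
of the geometric resolvent inequality. Put $n_0=1/\theta$,
$n_{k+1}=n_k^{3/2}$ and $L_k=n_k\ell$. Put also $\kappa_0=C/n_0$ and
$\kappa_k=\exp(-n_k^{1/4})$ for $k\ge1$.

\begin{proposition}\label{prop:msa}
For all $k\ge0$, finite $\Lambda$ and $x\in\Z^d$, the cube $B_{L_k}(x)$ is
$\kappa_k$-good with probability at least $1-n_k^{-16}$.
\end{proposition}
\begin{proof}
Take $x=0$. If $\psi$ is real and supported in $\Lambda$, and $\chi\sA\psi=0$ on
$\Lambda$, then
\begin{equation}\label{eq:cacc}
 \ip{\chi\psi}{\sA\chi\psi}
 =-\frac12\sum_{u,v}K_{u-v}(\chi(u)-\chi(v))^2\psi(u)\psi(v).
\end{equation}

\emph{Step 1: the initial scale.}
By Lemma~\ref{lem:count}, $\sA_{B_{L_0}}\ge\ell^{-2}$ except with probability
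$Cn_0^de^{-cn_0^2}$. Take $\chi$ equal to $1$ on $B_{L_0/4}$, supported in
$B_{L_0}$, and $C/L_0$-Lipschitz. Then \eqref{eq:cacc} gives
$\ell^{-2}\|\chi\psi\|_2^2\le CL_0^{-2}\|\psi\|_{0,L_0}^2$, as required.

\emph{Step 2: a good annulus.}
Assume the claim for $L=L_k$, and write $L'=L_{k+1}$, $n'=n_{k+1}$ and
$B=\Lambda\cap B_{L'}$. Consider the cubes $B_L(z)$ with
$z\in\lfloor L/4\rfloor\Z^d\cap B_{L'}$. Disjoint cubes are independent. The
probability that two disjoint ones both fail to be $\kappa_k$-good is thus at
most $Cn_k^3n_k^{-32}\le\frac12(n')^{-16}$. We exclude this event, and the
exceptional event of Lemma~\ref{lem:wegner} for $B$ and $n'$.

The bad centres then form a set of diameter at most $2L$. Put
$S_t=\{y:||y|-\rho|\le tL'\}$. For $\rho=L'/2$ or for $\rho=3L'/4$, the annulus
$S=S_{1/20}$ is at distance greater than $L$ from that set.

Let $\psi$ be real and supported in $\Lambda$, with $\sA\psi=0$ on $B$. The
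logarithm of the weight
\[
 w(y)=\exp\big(\dist(y,S^c)/(4L)-|y|/L'\big)
\]
is $1/(2L)$-Lipschitz. Covering $S$ by the sets $B_{L/4}(z)$ with good centres
$z$, we get
\[
 \|\one_Sw\psi\|_2^2\le C\kappa_k^2\sum_zw(z)^2\|\psi\|_{z,L}^2
 \le C\kappa_k^2\|w\psi\|_2^2\le\tfrac12\|w\psi\|_2^2 .
\]
Hence $\|w\psi\|_2^2\le2\|\one_{S^c}w\psi\|_2^2\le2\|\psi\|_{0,L'}^2$, and so
\begin{equation}\label{eq:annulus}
 \|\one_{S_{1/40}}\psi\|_2\le\mathsf r:=Ce^{-L'/(160L)}\|\psi\|_{0,L'}.
\end{equation}

\emph{Step 3: crossing the bad region.}
Choose $C/L'$-Lipschitz cutoffs with values in $[0,1]$ as follows. The function
$\chi$ equals $1$ on $B_\rho$ and vanishes off $B_{\rho+L'/200}$. The function
$\tilde\chi$ equals $1$ on $S_{1/100}$ and vanishes off $S_{1/50}$. By the
exponential decay of $K_r$,
\begin{equation}\label{eq:comm}
 \sA_B\chi\psi=[K_B,\chi]\tilde\chi\psi+O(e^{-cL'}\|\psi\|_{0,L'})
 \quad\text{in }\ell^2(B).
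\end{equation}
Take $\mathsf m=C(n')^2\ell^{-2}$ with $\sA_B\ge-\mathsf m/2$, and put
$T=\sA_B+\mathsf m$. Taylor expansion of the matrix entries gives
\[
 0\le e^{\pm i\chi}(\sA_B+\mathsf m/2)e^{\mp i\chi}
  =\sA_B+\mathsf m/2\mp i[K_B,\chi]+O((L')^{-2}).
\]
Thus $\pm i[K_B,\chi]\le T$, that is, $\|T^{-1/2}[K_B,\chi]T^{-1/2}\|\le1$.

By \eqref{eq:cacc} for $\tilde\chi$ and by \eqref{eq:annulus},
$\|T^{1/2}\tilde\chi\psi\|_2^2\le C\mathsf m\mathsf r^2$. With
$\delta=(n')^{-26}\ell^{-2}$, Lemma~\ref{lem:wegner} gives
$\|\sA_B^{-1}T^{1/2}\|^2\le2\mathsf m/\delta^2$. Applying $\sA_B^{-1}$ to
\eqref{eq:comm}, we find
\[
 \|\chi\psi\|_2\le C\mathsf m\mathsf r/\delta
 \le C(n')^{28}e^{-(n')^{1/3}/160}\|\psi\|_{0,L'}
 \le\kappa_{k+1}\|\psi\|_{0,L'}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:additive}]
The quantity $(n_k\ell)^d(\kappa_k^{1/2}+g^{-1/2}n_k^{-4})$ tends to zero as
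$k\to\infty$. Apply Corollary~\ref{cor:criterion} at the first $k\ge1$ for which
it is at most $c_*$. Since $\ell\le g^{-2}$ and $n_0\le1/g$, the resulting $L_k$
is bounded in terms of a lower bound for $g$.
\end{proof}

\part*{Part III. Finite resonator clusters}

\section{Localisation of finite-cluster modes}
Let $\Omega$ be a bounded Lipschitz domain. Let $\Lambda$ index the cells of size
$\varepsilon$ contained in $\Omega$, with $\varepsilon$ small, and put
$N=|\Lambda|\asymp\varepsilon^{-d}$. A \emph{mode in $I$} is a unit eigenvector
of $H^f_\Lambda$ with eigenvalue in $I$. Its \emph{mass} on a set is its squared
$\ell^2$ norm there. Distances are in lattice units, and constants do not
depend on $\varepsilon$.

\begin{theorem}[No excluded modes]\label{thm:cluster}
\leavevmode
\begin{enumerate}
\item[(a)] Let $I$ be an interval constructed in Theorem~\ref{thm:shape} or
Theorem~\ref{thm:main}, and let $p>0$. With probability at least $1-CN^{-p}$,
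every mode in $I$ has mass at most $N^{-p}$ either outside a ball of radius
$C\log N$, or outside the layer $\{d_\Lambda\le C\log N\}$. At most
$C\varepsilon^{1-d}\log N$ modes are of the second kind.
\item[(b)] There is $\beta=\beta(D,\Omega)>0$ such that, for every $W>0$, some
interval $I=(c_M-\delta,c_M)$ with $\delta>0$ satisfies
\begin{equation}\label{eq:cluster}
 \sup_\varepsilon\,\max_{x\in\Lambda}\sum_{y\in\Lambda}
     (1+|x-y|)^\beta\,\EE Q_\Lambda^f(x,y;I)<\infty .
\end{equation}
For small $W$ one may take $I=(c_M/\mu_W+W^{1+\gamma},c_M)$ or, under
\eqref{eq:S}, $I=(\Ecoh+W^q\log^3(1/W),c_M)$.
\item[(c)] For the intervals in \textup{(b)}, the expected number of modes with
mass greater than $\varepsilon^{\beta/8}$ outside every ball of radius
$\varepsilon^{-1/2}$ is $O(\varepsilon^{1-d+\beta/4})$.
\end{enumerate}
\end{theorem}

The site $x$ in \eqref{eq:cluster} may lie on the boundary. Thus, at these
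energies, wave packets do not spread along the surface of the cluster either.
The difficulty is that boundary resonators interact through the free
exterior, where there is no exponential screening.

\subsection{Interactions through the exterior}
For a matrix $X$ put $\|X\|_{(b)}=\max_x\sum_u(1+|x-u|)^b|X_{xu}|$. These norms
are submultiplicative. For $b\le1$ they satisfy
$\|X^2\|_{(b)}\le2\|X\|_{(b)}\|X\|_{(0)}$.

\begin{lemma}\label{lem:tail}
There is $\beta\in(0,1/2]$ such that $\|\cC_\Lambda^f\|_{(2\beta)}\le C$.
\end{lemma}
\begin{proof}
Replacing a potential by its absolute value does not increase its energy, so
the off-diagonal entries of $\cC^f_\Lambda$ are nonpositive. The diagonal
entries are at most $c_M$.

Fix $x\in\Lambda$ and an integer $0\le r\le\operatorname{diam}\Lambda$. Let $U$
be the minimiser with value $1$ on the resonators indexed by $|u-x|>r$ and $0$
on the others. Then $0\le U\le1$, and $U$ is subharmonic in the ball of radius
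$r$ about $x$. By the interior cone property of $\Omega$, the resonators fill a
fixed fraction of the ball of radius $\rho$ about $x$, for $1\le\rho\le r/3$,
and $U$ vanishes on them. Apply the mean-value inequality on balls of radius
$2\rho$. It shows that the supremum of $U$ within radius $\rho$ is at most $1-c$
times its supremum within radius $3\rho$. Hence $U\le C(1+r)^{-4\beta}$ on the
cell of $x$, for some $\beta>0$.

Let $\chi$ be smooth, supported in that cell, and equal to $1$ on $D+x$. The
Euler equation gives
\[
 \sum_{|u-x|>r}|\cC^f_\Lambda(x,u)|=-\frac1{|D|}\int\nabla U\cdot\nabla\chi
 =\frac1{|D|}\int U\operatorname{div}\nabla\chi\le C(1+r)^{-4\beta}.
\]
Summing over dyadic shells proves the lemma.
\end{proof}

The next lemma uses Brandenburg's trick \cite{Br}; compare \cite{GK}. We need
a single majorant for a whole family of inverses.

\begin{lemma}\label{lem:majorant}
Fix $E$ and a small $\delta>0$. Consider all matrices
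$T=(EM-\cC^f_\Lambda)_B$ with $T\ge\delta$, as $B\subset\Lambda$ and the
configuration vary. Then $\mathsf S(x,u)=\sup_T|T^{-1}(x,u)|$ satisfies
$\|\mathsf S\|_{(2\beta)}\le\delta^{-C}$, where $C$ depends only on $D$ and
$\Omega$.
\end{lemma}
\begin{proof}
Write $T=T_0-T_1$, where $-T_1$ contains the entries with
$|x-u|>r=\delta^{-2/\beta}$. Then $\|T_1\|\le C\delta^4$ and $T_0\ge\delta/2$.
The Combes--Thomas estimate gives
$|T_0^{-1}(x,u)|\le4\delta^{-1}e^{-c\delta|x-u|/r}$. The matrix
$X=\delta^{-1}T_0^{-1}T_1$ has operator norm at most $1$.

Let $\mathsf S_j$ be the entrywise supremum of $|X^j|$ over the family, and put
$a_j=\max\{1,\|\mathsf S_j\|_{(2\beta)}\}$. Then $a_1\le\delta^{-C}$, and
entrywise $\mathsf S_{i+j}\le\mathsf S_i\mathsf S_j$ and $\mathsf S_j\le1$.
Splitting a row at distance $t\ge1$ gives
$\|\mathsf S_j\|_{(0)}\le Ct^d+t^{-2\beta}a_j$. Optimising in $t$, we obtain
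\[
 a_{2j}\le Ca_j^{1+d/(d+2\beta)}.
\]
The exponent is less than $2$. Iteration and the binary expansion of $j$ give
$a_j\le\delta^{-Cj^b}$ for some $b<1$. Since
$T^{-1}=\sum_{j\ge0}\delta^jX^jT_0^{-1}$ and
$\sum_j\delta^{j-Cj^b}\le\delta^{-C'}$, the lemma follows.
\end{proof}

\subsection{Proof of the finite-cluster theorem}
\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
(a) Let $\sG=\sA_\Lambda^{-1}$ and $\sG^f=(EM_\Lambda-\cC^f_\Lambda)^{-1}$. Then
$\sG^f=\sG-\sG(\cC_\Lambda-\cC^f_\Lambda)\sG^f$. By \eqref{eq:boundary}, the
$(u,v)$ entry of the middle factor is $O(e^{-c\,d_\Lambda(u)})$. The
Cauchy--Schwarz inequality, \eqref{eq:FM} and (I1) give
\[
 \EE|\sG^f(x,y)|^{1/4}\le Ce^{-\nu|x-y|}+CNe^{-\nu d_\Lambda(x)}.
\]
By symmetry and (I2), $\EE Q_\Lambda^f(x,y;I)\le CNe^{-\nu\rho(x,y)}$, where
\[
 \rho(x,y)=\min\big\{|x-y|,\ \max\{d_\Lambda(x),d_\Lambda(y)\}\big\}.
\]
Let $r$ be a large multiple of $\log N$. By Markov's inequality, with
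probability $1-CN^{-p}$ we have $Q^f_\Lambda(x,y;I)\le N^{-p-1}$ whenever
$\rho(x,y)>r$.

For a mode $\psi$, choose $y$ with $|\psi(y)|\ge N^{-1/2}$. Its eigenvalue is
simple, so $|\psi(x)|\le N^{-p-1/2}$ whenever $\rho(x,y)>r$. If
$d_\Lambda(y)>r$, this covers all $x$ with $|x-y|>r$. Otherwise it covers all
$x$ with $d_\Lambda(x)>2r$. By orthogonality, the number of modes concentrated
in that layer is at most twice its cardinality, which is
$O(\varepsilon^{1-d}r)$.

(b) For any prescribed $m$, each interval satisfies \eqref{eq:gap} once $\delta$,
respectively $W$, is small. For the first two this was shown in the proof of
Theorem~\ref{thm:shape}. For the third, use Lemma~\ref{lem:count} with
$\delta=\ell^{-2}$ a small multiple of $W^q\log^3(1/W)$. Then
$\theta^{-2}\ge c\log^{3/2}(1/W)$, so $e^{-c/\theta^2}$ is smaller than any power
of $\delta$.

Apply Lemma~\ref{lem:criterion} with $\Lambda_0=\Lambda$,
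$T=\mu_WE-\cC^f_\Lambda$, $w(r)=(1+|r|)^\beta$ and the events
$\{\sA_B\ge\delta\}$. On such an event $(EM-\cC^f_\Lambda)_B\ge\delta$, by
\eqref{eq:boundary}. So \eqref{eq:sub} holds with
\[
 h(x,u)=\one_{|x-u|>L}\sum_v\mathsf S(x,v)|\cC^f_\Lambda(v,u)|,\qquad
 \|h\|_{(2\beta)}\le\delta^{-C}.
\]
Choose $s<1$ with $2\beta s-\beta-d(1-s)\ge\beta/2$. H\"older's inequality
gives, for every matrix $X$ and $t\ge0$,
\[
 \sum_{|u-x|\ge t}w(x-u)|X_{xu}|^s\le C\|X\|_{(2\beta)}^s(1+t)^{-\beta/2}.
\]
The left side of \eqref{eq:small} is therefore at most
\[
 \delta^{-C}L^{-\beta/2}+C\delta^{-1}(\delta^mL^d)^{(1-s)/2}L^{d+\beta}.
\]
Take $L$ to be a large power of $1/\delta$, then $m$ large, and then $\delta$
small. This makes the expression less than $1/2$, and (I2) gives
\eqref{eq:cluster}.

(c) Use (a) with $p=1$. Its exceptional event contributes $O(1)$ to the
expectation, so only modes of the second kind need be counted. For a mode
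$\psi_j$, let $t_j$ be the sum of $|\psi_j(x)\psi_j(y)|^2$ over $x$ in the layer
and $|y-x|>\varepsilon^{-1/2}$. By \eqref{eq:cluster},
$\EE\sum_jt_j\le C\varepsilon^{1-d+\beta/2}\log N$. Every mode to be counted has
$t_j\ge\varepsilon^{\beta/8}/2$, and the claim follows.
\end{proof}

\section{Concluding remarks}
Band-edge localisation for the random capacitance operator needs no symmetry
of the resonator. At a single nondegenerate band maximum it holds throughout
the Lifshitz tail, whose end is given by \eqref{eq:Ecoh} up to $O(W^q)$.

The window is optimal in the sense of Theorem~\ref{thm:main}(b). We do not
claim that localisation fails beyond it. For $d=3$, the full prediction also
requires absolutely continuous spectrum below $\Ecoh-CW^4$, which remains
open. For $d=2$ one expects localisation at all energies, and we have not
extended \cite{OAI2} to the capacitance interaction. Our results concern the
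static operator and the uniform law. For finite clusters we do not know the
best exponent $\beta$, nor whether the factor $\log^3(1/W)$ in
Theorem~\ref{thm:cluster}(b) can be removed.

\end{document}
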